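\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\vskip 0.5cm\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\QED}{\qquad Q.E.D.\medskip}
\begin{document}
\title{The density of small 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agol asked what proportion of the 3-manifolds of complexity at most $n$ are small. We answer this question for two natural orderings, and the answers are opposite. If compact orientable 3-manifolds are ordered by the least number of tetrahedra in a triangulation, ideal vertices being allowed, then the proportion tends to $1$. If closed irreducible 3-manifolds are ordered by the least number of intersections in a Heegaard diagram of minimal or nearly minimal genus, then the proportion tends to $0$ faster than any exponential. Both statements remain true when only hyperbolic manifolds are counted.
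\\keywords. Small 3-manifold, Haken 3-manifold, Complexity, Handle addition.
\end{abstract}

\head{\S 1. Introduction.}

Throughout, 3-manifolds are compact, connected and orientable, have no spherical boundary components, and are counted up to homeomorphism. Surfaces are embedded and orientable.

A closed connected surface in $M$ is {\it essential} if it is a sphere bounding no ball, or if it has positive genus, is incompressible and is not parallel to a component of $\partial M$. We call $M$ {\it small} if it contains no such surface. So a closed irreducible manifold is either small or Haken. {\it Hyperbolic} manifolds have finite volume, and may have cusps and totally geodesic boundary.

A {\it triangulation} of $M$ is a face pairing of finitely many tetrahedra which yields $M$ once we delete open neighborhoods of the vertices whose links are not spheres. Let $t(M)$ be the least number of tetrahedra in a triangulation of $M$. For hyperbolic $M$ this is Matveev's complexity [Mat]. If $M$ is closed, of Heegaard genus $g(M)$, and $\epsilon\ge 0$, let $h_\epsilon(M)$ be the least number of intersection points in a Heegaard diagram of $M$ of genus at most $(1+\epsilon)g(M)$. Thus $h_0$ refers to diagrams of minimal genus.

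Qiu and Wang [QW] built a small hyperbolic manifold with a boundary component of genus 3 on which, for every $g\ge2$, infinitely many handle additions produce a closed essential surface of genus $g$. One would like to know whether manifolds like theirs are rare, and whether the appearance of essential surfaces under handle addition is the exception or the rule. Both are aspects of a question raised by Agol at the end of [A].

\st{Question 1.} Fix a natural complexity for 3-manifolds. How does the proportion of small manifolds among those of complexity at most $n$ behave as $n\to\infty$?

\st{Remark about Question 1.} Agol suggests two complexities: the least number of tetrahedra in a triangulation, and the least number of intersections in a Heegaard diagram. The question is about manifolds, and not about their descriptions. So a statement about random descriptions has to be combined with a proof that enough descriptions give different manifolds.

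\medskip
Our results are as follows.

\st{Theorem 1.} {\it Let ${\cal M}_n$ be the set of 3-manifolds with $t(M)\le n$, and let ${\cal H}_n$ be the set of hyperbolic ones among them. The number of manifolds in ${\cal M}_n$ which are not small is $O(n^{-1/60}|{\cal H}_n|)$. In particular, the proportion of small manifolds tends to $1$ both in ${\cal M}_n$ and in ${\cal H}_n$.}

\st{Theorem 2.} {\it There are constants $c,\epsilon_0>0$ such that the following holds for $0\le\epsilon\le\epsilon_0$ and all large $n$. Among the closed 3-manifolds with $h_\epsilon(M)\le n$,

(1) at least $n^{2cn}$ are hyperbolic and Haken;

(2) at most $n^{cn}$ are small, and at most $n^{9\sqrt n}$ are small if $\epsilon=0$.

\noindent In particular, the proportion of small manifolds is at most $n^{-cn}$, both among the irreducible ones and among the hyperbolic ones.}

\st{Comments.}

(1) Small manifolds have so far been found one special family at a time. Examples are the 2-bridge knot exteriors and most of their fillings [HT], the examples of large Heegaard genus of Agol [A] and Worden [W], and those of large Heegaard distance of Li [Li]. With boundary of higher genus there are the knot exteriors of [QW] and the families of Frigerio, Martelli and Petronio [FMP]. By Theorem 1, smallness is in fact the typical behavior of a compact 3-manifold.

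(2) On a torus boundary, Hatcher's theorem [Ha] says that only finitely many handle additions create a new closed essential surface. By [QW] this fails in higher genus. A Heegaard diagram is a way of closing up a handlebody by handle additions. Theorem 2 says that, in our ordering, almost every irreducible manifold so obtained contains an essential surface. The genus grows with $n$ here, whereas it is fixed in the random walks of Dunfield and Thurston [DT].

(3) The random gluings behind Theorem 1 were introduced by Petri and Raimbault [PR]. They studied the edges by revealing the gluing one face at a time, as we do in Lemma 4.1. They proved, for gluings with simple dual graph, that the manifold is hyperbolic with probability tending to 1, and they estimated its volume, Heegaard genus and Betti numbers. What we add is the determination of its closed surfaces.

(4) Question 1 is not settled in every form. Theorem 1 says nothing about the closed manifolds in ${\cal M}_n$ taken by themselves, and Theorem 2 does not allow diagrams of arbitrary genus. We do not know the density in these two cases.

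\st{Outline of the proofs and organization of the paper.} In Section 2 we attach a manifold $M_T$ to each gluing $T$ of $n$ tetrahedra. In Section 3 we show that $M_T$ is hyperbolic and determines $T$ when all edges have large valence, and we deduce Theorem 1 from the statement that a random $M_T$ is small. Sections 4 and 5 prove that statement. A random gluing has very few edges, and the long ones are so well mixed that a normal surface must meet them all equally often. Such a surface is then built from vertex links and tubes. In Section 6 we prove Theorem 2. Thin position forces an efficient diagram of a small manifold to have low genus, and there are few diagrams of low genus.

The letter $C$ denotes absolute constants, which may change from line to line.

\head{\S 2. Construction of the manifolds $M_T$.}

Fix $n$ oriented tetrahedra. A {\it gluing} $T$ is a partition of the $4n$ faces into pairs, together with one of the three orientation reversing simplicial identifications for each pair. The set $\Omega_n$ of gluings has $(4n-1)!!\,3^{2n}$ elements, and we give it the uniform probability $\mathbb P$.

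Orientability prevents an edge from being identified with itself in reverse. So the glued complex is a manifold away from its vertices. If it is connected, we call $T$ connected and write $M_T$ for the manifold which it triangulates.

An edge of one of the original tetrahedra is called a {\it slot}. The word {\it edge} is reserved for the glued complex. An edge is a cyclic chain of slots, and its {\it valence} is their number. Two slots of a tetrahedron are {\it adjacent} if they lie in a common face.

The group $G_n=A_4\wr S_n$ of rotations and permutations of the tetrahedra acts on $\Omega_n$. Its orbits are the oriented isomorphism classes of gluings. Put
$$N_n=\frac{|\Omega_n|}{|G_n|}=\frac{(4n-1)!!\,3^{2n}}{12^n\,n!}.$$
Then $N_n\ge nN_{n-1}$, and so $N_n\ge n!$.

\st{Lemma 2.1.} {\it At most $C^nn^{n/2}$ orbits consist of connected gluings with nontrivial stabilizer.}

\st{Proof.} An automorphism of a connected gluing which is the identity on one tetrahedron is the identity. Hence the stabilizer has order at most $12n$. Let $\phi$ be an element of prime order $p$ in it. Suppose that $\phi$ has $a$ cycles of length $p$ on the tetrahedra and leaves $b$ tetrahedra invariant. Each invariant tetrahedron is rotated nontrivially, so $b=0$ unless $p\le3$. The faces fall into $r=4a+2b$ orbits.

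There are $O(n^3)$ conjugacy classes of such elements $\phi$ in $G_n$. Fix one $\phi$. A $\phi$-invariant gluing is given by an involution of the set of face orbits and at most $(3p)^r\le C^n$ further choices. So there are at most $C^nn^{2a+b}$ such gluings. The centralizer of $\phi$ acts on them and has order at least $a!\,b!/2^b$. Hence the connected ones lie in at most
$$12n\cdot C^nn^{2a+b}\,2^b/(a!\,b!)$$
orbits. Since $n^a/a!\le e^n$, $n^b/b!\le e^n$ and $a\le n/2$, the lemma follows.\QED

\head{\S 3. Proof of Theorem 1, assuming that a random $M_T$ is small.}

Theorem 1 rests on two propositions.

\st{Proposition 3.1.} {\it The probability that $T\in\Omega_n$ is connected and $M_T$ is not small is $O(n^{-1/60})$.}

\st{Proposition 3.2.} {\it There is a constant $v_0$ with the following property. If $T$ is connected and all its edges have valence at least $v_0$, then $M_T$ is hyperbolic. If $T'$ is another such gluing and $M_{T'}\cong M_T$, then $T'$ is isomorphic to $T$ or to its mirror image.}

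\st{Proof of Theorem 1.} The dual graph of a random gluing is a random 4-regular multigraph in the configuration model. For large $n$ it is connected and has girth at least $v_0$ with probability at least some $c_0>0$ [Bol, \S\S2.4, 7.6]. The slots of an edge trace a closed path without backtracking in the dual graph, so every valence is at least the girth. Proposition 3.2 now gives $|{\cal H}_n|\ge c_0N_n/2$.

By Proposition 3.1 and Lemma 2.1, the number of manifolds with $t(M)=m$ which are not small is at most
$$Cm^{-1/60}N_m+C^mm^{m/2}=O(m^{-1/60}N_m).$$
Since $N_m\ge mN_{m-1}$, the sum over $m\le n$ is $O(n^{-1/60}N_n)$.\QED

The rest of this section proves Proposition 3.2. Hyperbolicity is known when all valences are at least 6 [CFMP], and $T$ is known to be geometric when they are at least 10 [FGH]. We need the edges to be short, so we construct the metric directly.

\st{Proof of Proposition 3.2.} Given six numbers $l_{ij}\in[0,\eta]$, let $A(l)$ be the symmetric $4\times4$ matrix with diagonal entries 1 and other entries $-\cosh l_{ij}$. The matrix $A(0)$ has eigenvalues $2,2,2,-2$. So for small $\eta$, $A(l)$ is the Gram matrix of a basis $u_1,\dots,u_4$ of $\mathbb R^{3,1}$. Take for $\mathbb H^3$ the sheet of the hyperboloid which meets the ray through $\sum u_i$, and put
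$$\Delta(l)=\Big\{x=\sum x_iu_i\in\mathbb H^3:\ x_i\ge0\ \mbox{and}\ \langle x,u_i\rangle\le0\ \mbox{for all}\ i\Big\}.$$
If all $l_{ij}>0$, this is the usual truncated tetrahedron. It has four triangles in the planes $u_i^\perp$ and four right-angled hexagons in the planes $x_i=0$. The triangles are orthogonal to the hexagons they meet, and the $i$th and $j$th triangles are joined by an edge of length $l_{ij}$. The polyhedron $\Delta(0)$ is a regular ideal octahedron.

The dihedral angle $\theta_{ij}$ between the two hexagons at this edge is continuous on $[0,\eta]^6$, and vanishes exactly when $l_{ij}=0$. The diagonal entries of $A(0)^{-1}$ are $1/4$, so for $l=0$ the planes $u_i^\perp$ and $x_i=0$ are at distance ${\rm arccosh}\,2>1$. Fix $\eta<1$ so small that this distance exceeds 1 on all of $[0,\eta]^6$. Let $\theta>0$ be the least value of $\theta_{ij}$ subject to $l_{ij}=\eta$, and choose $v_0>2\pi/\theta$.

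Now assign a length $l_e\in[0,\eta]$ to each edge $e$ of $T$. The sum of the angles around $e$ is 0 when $l_e=0$, and exceeds $2\pi$ when $l_e=\eta$. By the Poincar\'e--Miranda theorem there is an assignment for which all these sums equal $2\pi$. A right-angled hexagon is determined by three alternate sides. So the truncated tetrahedra fit together, and give $M_T$ a hyperbolic metric with totally geodesic boundary.

{\it Claim: the edges of $T$ are exactly the geodesic arcs of length less than 1 which are orthogonal to $\partial M_T$ at both ends.} The edges are such arcs. For the converse, pass to the universal cover, a convex subset of $\mathbb H^3$ bounded by planes. Let $P$ be a boundary plane, and let $S$ be the union of the tetrahedra which have a triangle on $P$. The frontier of $S$ lies in the hexagons opposite these triangles, hence at distance more than 1 from $P$. So an arc of length less than 1 from $P$ to another boundary plane $Q$ stays in $S$. Then some tetrahedron has triangles on both $P$ and $Q$, and the common perpendicular of $P$ and $Q$ is one of its edges. This proves the claim.

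By Mostow rigidity and the claim, we may regard $T$ and $T'$ as geometric triangulations of one manifold, with the same edges. They induce geodesic triangulations of the boundary with the same vertices. A hexagon is determined by any one of its sides on the boundary, so it is enough to show that these two triangulations agree.

If they do not, there are hexagons $X$ of $T$ and $X'$ of $T'$ in the universal cover whose sides $s,s'$ on a boundary plane $P$ cross at an interior point. Then $X\cap X'$ is a segment leaving $P$ orthogonally. Its other end lies on the boundary of one of the hexagons. So this end lies on another boundary plane, or in the interior of an edge, which must then belong to both hexagons. In either case $X$ and $X'$ both meet some boundary plane $Q\ne P$. Hence both contain the common perpendicular of $P$ and $Q$, and $s,s'$ have a common endpoint. This is impossible for geodesic segments which cross.\QED

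\head{\S 4. The edges of a random gluing.}

In this section $n$ is large and $\ell=n^{3/5}$. An edge is {\it short} if its valence is at most $\ell$, and {\it long} otherwise. The same words apply to its slots. We write ${\rm val}(s)$ for the valence of the edge containing the slot $s$.

\st{Lemma 4.1.} {\it Let $s_1,s_2,s_3$ be distinct slots of one tetrahedron $\Delta$.

(1) $\mathbb P({\rm val}(s_1)\le v)\le 33v/n$ for all $v\ge1$.

(2) $\mathbb P({\rm val}(s_1)\le v$ and $s_2$ is short$)=O(v\ell/n^2)$ for $1\le v\le\ell$.

(3) $\mathbb P(s_1,s_2,s_3$ are all short$)=O(\ell^3/n^3+\ell/n^2)$.}

\st{Proof.} We reveal $T$ in steps. At each step we select a face $f$ which is still free. Its partner $f'$ is then uniformly distributed among the other free faces. At any moment the slots form closed chains and open chains, and each side of a free face is an end of an open chain. So the free faces and the open chains are the vertices and edges of a cubic multigraph $\Gamma$. At the start $\Gamma$ consists of $n$ copies of $K_4$.

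In part $(k)$ we mark the slots $s_1,\dots,s_k$. A free face is {\it marked} if an open chain containing a marked slot ends on it. There are at most six marked faces. We always select a marked face, and we stop when none is left. The number of steps is then at most ${\rm val}(s_1)+\dots+{\rm val}(s_k)$.

Call a step {\it special} if $f'$ carries a loop of $\Gamma$, or lies within distance 2 in $\Gamma$ of a marked face. A special step lowers the number of marked faces by at most two, and creates at most three loops.

Consider a step which is not special. The three chains at $f'$ lead to faces which are unmarked, different from $f$ and $f'$, and not adjacent to $f$. So no chain is closed. The face $f$ disappears, but some neighbor of $f'$ becomes marked, so the number of marked faces does not drop. A new chain joins a neighbor of $f$ to a neighbor of $f'$, and so is not a loop, unless it arises from a loop at $f$. Hence the number of loops does not rise.

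As long as at most two special steps have occurred, there are at most six loops, and so at most $6\cdot10+6=66$ choices of $f'$ make the next step special. In each of the first $n$ steps there are more than $2n$ choices in all. So under these conditions the next step is special with conditional probability at most $33/n$.

(1) We may assume $v\le n$. If ${\rm val}(s_1)\le v$, one of the first $v$ steps is special.

(2) At the start at least three faces are marked, so at least two special steps are needed. Select $f$ at an end of the chain through $s_1$ as long as that chain is open. The event in question requires a first special step among the first $v$ steps, and a second among the first $2\ell$.

(3) Begin by gluing the faces of $\Delta$ which are marked at the start. This takes at most four steps. Call one of these steps {\it old} if $f'$ belongs to $\Delta$ or to a tetrahedron already used. This has conditional probability $O(1/n)$, and a step which is not old is not special.

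If no step is old, the six ends of the three marked chains now lie on six different faces. Three special steps are then needed among the first $3\ell$, which has probability $O(\ell^3/n^3)$. If some step is old, recall that at least two special steps are needed in any case. So either two steps are old, or exactly one is old and a later step is special. This has probability $O(\ell/n^2)$.\QED

Next we show that long edges are well mixed. Suppose that the edges of $T$ are colored with three colors, and let $p_i$ be the proportion of slots of color $i$. A {\it pattern} is a coloring of the six slots of one tetrahedron. Its {\it frequency} is the product of the six corresponding numbers $p_i$. It {\it occurs} if it agrees, after a rotation, with the coloring of some tetrahedron of $T$.

\st{Lemma 4.2.} {\it With probability $1-O(1/n)$, for every coloring of the edges of $T$ with three colors, every pattern of frequency at least $n^{-9/10}$ occurs.}

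\st{Proof.} Take any coloring of the $6n$ slots. Let $\mu$ be the law of the pattern $(X_s)$ shown by a uniformly chosen tetrahedron after a uniformly chosen rotation. Each $X_s$ has law $p=(p_1,p_2,p_3)$. The three colors of a face, read in positive order, have a law $\nu$ which depends neither on the face nor on the starting side. There are $n^{O(1)}$ possibilities for $\mu$. Write $H$ for entropy.

Since $\mu$ is invariant under rotations, every coloring with law $\mu$ has mass $e^{-nH(\mu)}$ under $\mu^{\otimes n}$. So there are at most $e^{nH(\mu)}$ such colorings.

Fix one of them, and sort the faces by the cyclic word $\kappa$ formed by their colors. Let $m_\kappa$ be the number of faces with word $\kappa$, and let $a_\kappa\in\{1,3\}$ be the number of rotations preserving $\kappa$. A gluing respects the colors only if it pairs each face with a face bearing the reversed word. Since $(m-1)!!\le\sqrt{m!}$, at most $\prod_\kappa(m_\kappa!\,a_\kappa^{m_\kappa})^{1/2}$ gluings respect the colors. Also $|\Omega_n|\ge((4n-1)!\,3^{4n})^{1/2}$. By Stirling's formula, the probability that $T$ respects the colors is at most
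$$n^{O(1)}\prod_\kappa\Big(\frac{m_\kappa}{4n}\cdot\frac{a_\kappa}{3}\Big)^{m_\kappa/2}=n^{O(1)}e^{-2nH(\nu)}.$$
Hence the probability that the edges of $T$ have a coloring with law $\mu$ is at most $n^{O(1)}e^{-n\delta}$, where $\delta=2H(\nu)-H(\mu)$.

Shearer's inequality [CGFS] says that $\delta\ge0$, and its proof gives more. Order the six slots of a tetrahedron in any way. Each slot lies in two faces, so the chain rule gives
$$2\delta=\sum_s\sum_{f\ni s}\big[H(X_s\mid\mbox{earlier slots of }f)-H(X_s\mid\mbox{all earlier slots})\big].$$
Every term is nonnegative, hence at most $2\delta$. Let $f,f'$ be the faces containing $s$. Put the other two slots of $f$ first and $s$ third. The term for $(s,f')$ gives
$$H(X_s)-H(X_s\mid\mbox{other slots of }f)\le2\delta.$$
Now put $s$ last. The term for $(s,f)$ gives
$$H(X_s\mid\mbox{other slots of }f)-H(X_s\mid\mbox{all other slots})\le2\delta.$$
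Therefore $H(\mu)\ge\sum_sH(X_s\mid\mbox{all other slots})\ge6H(p)-24\delta$.

The number $6H(p)-H(\mu)$ is the relative entropy of $\mu$ with respect to $p^{\otimes6}$. If a pattern of frequency $q$ does not occur, this relative entropy is at least $-\log(1-q)\ge q$, and so $\delta\ge q/24$. The lemma thus fails with probability at most $n^{O(1)}\exp(-n^{1/10}/24)$.\QED

We call $T$ {\it good} if it has the following three properties.

(G1) Every tetrahedron has at most two short slots.

(G2) Every short edge has a slot in a tetrahedron whose other five slots are long.

(G3) There is a long edge $e_0$ such that, for every other long edge $e$, some tetrahedron has one slot in $e$ and five in $e_0$, and some tetrahedron has two adjacent slots in $e$ and four in $e_0$.

\st{Lemma 4.3.} {\it $T$ is good with probability $1-O(n^{-1/60})$.}

\st{Proof.} By Lemma 4.1(3), (G1) fails with probability $O(\ell^3/n^2+\ell/n)=O(n^{-1/5})$.

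To count edges we sum $1/{\rm val}(s)$ over their slots $s$, using
$$\frac1{{\rm val}(s)}=\sum_{v\ge {\rm val}(s)}\frac1{v(v+1)}.$$
The number of edges violating (G2) is at most the sum of $1/{\rm val}(s)$ over the short slots which share a tetrahedron with another short slot. By Lemma 4.1(2) its expectation is at most
$$Cn\sum_{v\ge1}\frac{\min(v,\ell)\,\ell}{n^2\,v(v+1)}=O\Big(\frac{\ell\log n}{n}\Big).$$

In the same way, Lemma 4.1(1) shows that the expected number of edges is $O(\log n)$. So with probability $1-O(n^{-1/50}\log n)$ there are at most $n^{1/50}$ edges. Then an edge $e_0$ of largest valence contains a proportion at least $n^{-1/50}$ of all slots, and is long. Any other long edge $e$ contains a proportion at least $n^{-2/5}/6$. Use one color for $e_0$, one for $e$ and one for all other edges. The two patterns in (G3) have frequencies at least $n^{-1/2}/6$ and $n^{-22/25}/36$. Both exceed $n^{-9/10}$ for large $n$, so Lemma 4.2 applies.\QED

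\head{\S 5. A good gluing has no closed essential surface.}

Let $T$ be connected and good. Let $F$ be a closed normal surface in $T$, and let $w(e)$ be the number of points in which $F$ meets the edge $e$. Recall that these weights determine $F$ up to normal isotopy, and that the weights of the three sides of a face have even sum.

Suppose that $F$ has $x$ triangles and $y$ quadrilaterals in some tetrahedron. Adding the weights of opposite slots gives the three numbers $x$, $x+2y$, $x+2y$. Hence:

\medskip
$(*)$ {\it In each tetrahedron, the largest of the three sums of opposite weights is attained at least twice.}
\medskip

Put $W=w(e_0)$, and call an edge {\it light} if its weight is less than $W$.

\st{Lemma 5.1.} {\it Every weight is even and at most $W$. No face has two light sides.}

\st{Proof.} Let $e\ne e_0$ be long. The first tetrahedron of (G3) has sums $w(e)+W$, $2W$, $2W$, so $w(e)\le W$ by $(*)$. The second has sums $w(e)+W$, $w(e)+W$, $2W$, so $w(e)\ge W$. Thus all long edges have weight $W$. By (G2) and $(*)$, short edges have weight at most $W$.

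Suppose that a tetrahedron has two adjacent light slots. They are short, so by (G1) its other four slots are long. Then exactly one of its three sums equals $2W$ and the other two are smaller, contrary to $(*)$.

Some face has three long sides. This follows from (G2) if there is a short edge, and is clear otherwise. So $W$ is even. A light edge lies in a face whose other two sides have weight $W$, so its weight is even too.\QED

Let $\Lambda$ be any set of light edges. Let $F_\Lambda$ be the frontier of a regular neighborhood, in the glued complex, of the union of all vertices and the edges in $\Lambda$. By Lemma 5.1, $F_\Lambda$ meets each tetrahedron in a quadrilateral around each slot of $\Lambda$ and a triangle at each remaining corner. So $F_\Lambda$ is normal, with weight 0 on $\Lambda$ and weight 2 on all other edges.

\st{Lemma 5.2.} {\it No component of $F$ is essential in $M_T$.}

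\st{Proof.} For $1\le j\le W/2$ put $\Lambda_j=\{e:w(e)<2j\}$. These sets of light edges increase with $j$, so nested neighborhoods make the surfaces $F_{\Lambda_j}$ disjoint. By Lemma 5.1 their union has the same weights as $F$, and so is normally isotopic to $F$.

Hence each component $F'$ of $F$ cuts off from $M_T$ a connected manifold obtained by attaching 1-handles to balls and to collars of components of $\partial M_T$. This is a compression body or a handlebody, with outer boundary $F'$. Either it is a ball, or it is a collar, or $F'$ is compressible in it.\QED

\st{Proof of Proposition 3.1.} If $M_T$ is reducible, it contains a normal essential sphere. If it is irreducible, every closed essential surface in it is isotopic to a normal one (see [Mat]). So by Lemma 5.2, $M_T$ is small whenever $T$ is connected and good. Now apply Lemma 4.3.\QED

\head{\S 6. Handle additions on handlebodies: proof of Theorem 2.}

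A Heegaard diagram of genus $g$ is written $(\Sigma,\alpha,\beta)$, where $\alpha$ and $\beta$ are complete systems of $g$ meridians for the two handlebodies. A curve of one system which misses the other system bounds disks on both sides, and so gives a nonseparating sphere. So in a diagram of an irreducible manifold every curve meets the other system, and $g\le|\alpha\cap\beta|$.

\st{Lemma 6.1.} {\it For $G,n\ge1$, at most $(Cn)^{8G}$ closed irreducible manifolds have a diagram of genus at most $G$ with at most $n$ intersections.}

\st{Proof.} Take such a diagram, of genus $g\ge1$, and remove all bigons by isotopy. Cutting along $\alpha$ gives a sphere with $2g$ holes, in which $\beta$ consists of essential arcs in at most $6g$ parallel families. Shrink the holes to vertices and the families to edges, and add fewer than $2g$ auxiliary edges to make the graph connected. The number of planar maps grows only exponentially with the number of edges, so there are at most $C^g$ configurations of families.

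There are at most $n^{6g}$ choices for the sizes of the families, at most $(2g)^g\le(2n)^g$ pairings of the holes, and at most $n^g$ ways to match the endpoints on paired holes. These data determine the manifold. Now sum over $g\le G$.\QED

The next lemma is a quantitative form of the theorem of Casson and Gordon [CG]. Thin position is used in a similar way by Lackenby [La]. We need the following result of Scharlemann and Thompson [ST]. Build a closed manifold by adding 1-handles and 2-handles in alternating batches. The {\it thick levels} are the surfaces reached after the batches of 1-handles, and the {\it thin levels} are those reached after the batches of 2-handles, except the last. Choose the decomposition so that the complexities of the thick levels, listed in decreasing order, are lexicographically least; a connected surface of genus $g\ge1$ has complexity $2g-1$. Then every component of a thin level is essential. In particular, if the manifold is small, this decomposition is a Heegaard splitting.

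\st{Lemma 6.2.} {\it If a small closed manifold $M$ has a diagram of genus $g\ge1$ with at most $n$ intersections, then}
$$g(M)\le g-\Big\lfloor\frac{g^2}{n+g}\Big\rfloor.$$

\st{Proof.} Put $s=\lfloor g^2/(n+g)\rfloor$. We may assume $s\ge1$, and $s\le g/2$ because $g\le n$. Let $A$ consist of $s$ curves of $\alpha$ with the fewest intersections. Together they meet at most $sn/g\le g-s$ curves of $\beta$. So there is a set $B$ of $s$ curves of $\beta$ disjoint from $A$.

Reorder the handles as follows. Start with the 0-handle and the $g-s$ one-handles not dual to $A$. Add the 2-handles along $B$. Then add the 1-handles dual to $A$, and finally the other $g-s$ two-handles and the 3-handle. There are two thick levels, and each bounds a handlebody of genus $g-s$. So a least decomposition has no thick level of complexity above $2(g-s)-1$. Since $M$ is small, it is a Heegaard splitting, of genus at most $g-s$.\QED

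For the lower bound we count covers, as in [BGLM]. The covers must be chosen so that the lifted splittings have minimal genus.

\st{Lemma 6.3.} {\it There is $c>0$ such that, for large $n$, at least $n^{2cn}$ closed hyperbolic Haken manifolds have $h_0(M)\le n$.}

\st{Proof.} Fix a connected gluing $T$ of $m\ge2$ tetrahedra in which all valences are at least $\max(12,v_0)$. It has $k\le m/2$ edges. Drilling the edges out of $M_T$ leaves a handlebody $V$ of genus $m+1$. We recover $M_T$ by handle additions along a system $P$ of $k$ disjoint curves in $\Sigma=\partial V$. So $\pi=\pi_1(M_T)$ has a presentation with at least two more generators than relators. By Baumslag and Pride [BP], a subgroup of some finite index $d_0$ in $\pi$ maps onto the free group of rank two.

Let $\alpha$ be a complete meridian system of $V$, and let $\tau$ be the product of the Dehn twists along $P$. Let $Y_r$ be the manifold with diagram $(\Sigma,\alpha,\tau^r\alpha)$. It is obtained from the double of $V$ by $\pm1/r$ surgery on each component of $P$. The complement of $P$ in the double is hyperbolic, being made of $2m$ regular ideal octahedra [CT]. By Thurston's Dehn filling theorem [Th], $Y_r$ is hyperbolic for large $r$, and its volume tends to that of the complement from strictly below. Only finitely many arithmetic hyperbolic 3-manifolds have volume below a given bound [Bor]. So we can fix an even $r$ for which $Y=Y_r$ is hyperbolic and not arithmetic. Put $\beta=\tau^r\alpha$ and $n_0=|\alpha\cap\beta|$.

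In $\pi_1(V)$ the curves of $\beta$ lie in the normal closure of $P$. So $\pi_1(Y)$ maps onto $\pi$. Let $\tilde Y$ be the cover given by a subgroup of index $d$ in $\pi$. The Heegaard splitting lifts to one with surface $\tilde\Sigma$, of genus $\tilde g$ say. The preimages $\tilde\alpha$ and $\tilde\beta$ contain complete meridian systems, and these have at most $dn_0$ intersections.

Each curve of $P$ lifts homeomorphically. Hence $\tau$ lifts to the product $\tilde\tau$ of the twists along the lifts of $P$, and $\tilde\beta=\tilde\tau^r\tilde\alpha$. Since $r$ is even, $\tilde\tau^r$ acts trivially on $H_1(\tilde\Sigma;\mathbb Z/2)$. Therefore $H_1(\tilde Y;\mathbb Z/2)$ has dimension $\tilde g$. The lifted splitting thus has minimal genus, and $h_0(\tilde Y)\le dn_0$.

The free group of rank two has at least $j!$ subgroups of index $j$. Their preimages give at least $j!$ subgroups of index $d=d_0j$ in $\pi_1(Y)$. The corresponding covers have positive first Betti number, so they are Haken. By Margulis's theorem [Mar], $\pi_1(Y)$ has some finite index $C_0$ in its commensurator in ${\rm Isom}(\mathbb H^3)$. By Mostow rigidity, subgroups giving homeomorphic covers are conjugate in the commensurator. So each manifold arises at most $C_0d$ times. With $j=\lfloor n/(d_0n_0)\rfloor$ we obtain at least $j!/(C_0d_0j)$ manifolds, and the lemma holds with $c=1/(3d_0n_0)$.\QED

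\st{Proof of Theorem 2.} Since $h_\epsilon\le h_0$, part (1) follows from Lemma 6.3. Put $\epsilon_0=c/17$.

Let $M\ne S^3$ be small and closed, with a diagram of genus $g\le(1+\epsilon)g(M)$ having at most $n$ intersections. Then $g-g(M)\le\epsilon g$. By Lemma 6.2 and $g\le n$ we get $g^2/(2n)-1<\epsilon g$, and hence
$$g<2\epsilon n+\sqrt{2n}.$$
By Lemma 6.1 the number of such manifolds, together with $S^3$, is at most $(Cn)^{16\epsilon_0n+12\sqrt n}$. This is at most $n^{cn}$ for large $n$.

If $\epsilon=0$, Lemma 6.2 gives $g^2<n+g$, so $g<\sqrt n+1$. The number is then at most $(Cn)^{8\sqrt n+8}$, which is at most $n^{9\sqrt n}$ for large $n$.\QED

\vskip 0.5cm
\noindent{\bf References.}
\medskip

[A] I. Agol, Small 3-manifolds of large genus, Geom. Dedicata 102 (2003), 53--64.

[BP] B. Baumslag and S. Pride, Groups with two more generators than relators, J. London Math. Soc. 17 (1978), 425--426.

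[Bol] B. Bollob\'as, Random Graphs, 2nd ed., Cambridge University Press, 2001.

[Bor] A. Borel, Commensurability classes and volumes of hyperbolic 3-manifolds, Ann. Scuola Norm. Sup. Pisa 8 (1981), 1--33.

[BGLM] M. Burger, T. Gelander, A. Lubotzky and S. Mozes, Counting hyperbolic manifolds, Geom. Funct. Anal. 12 (2002), 1161--1173.

[CG] A. Casson and C. Gordon, Reducing Heegaard splittings, Topology Appl. 27 (1987), 275--283.

[CGFS] F. Chung, R. Graham, P. Frankl and J. Shearer, Some intersection theorems for ordered sets and graphs, J. Combin. Theory Ser. A 43 (1986), 23--37.

[CFMP] F. Costantino, R. Frigerio, B. Martelli and C. Petronio, Triangulations of 3-manifolds, hyperbolic relative handlebodies, and Dehn filling, Comment. Math. Helv. 82 (2007), 903--933.

[CT] F. Costantino and D. Thurston, 3-manifolds efficiently bound 4-manifolds, J. Topol. 1 (2008), 703--745.

[DT] N. Dunfield and W. Thurston, Finite covers of random 3-manifolds, Invent. Math. 166 (2006), 457--521.

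[FGH] K. Feng, H. Ge and B. Hua, Combinatorial Ricci flows and the hyperbolization of a class of compact 3-manifolds, Geom. Topol. 26 (2022), 1349--1384.

[FMP] R. Frigerio, B. Martelli and C. Petronio, Dehn filling of cusped hyperbolic 3-manifolds with geodesic boundary, J. Differential Geom. 64 (2003), 425--455.

[Ha] A. Hatcher, On the boundary curves of incompressible surfaces, Pacific J. Math. 99 (1982), 373--377.

[HT] A. Hatcher and W. Thurston, Incompressible surfaces in 2-bridge knot complements, Invent. Math. 79 (1985), 225--246.

[La] M. Lackenby, Heegaard splittings, the virtually Haken conjecture and Property $(\tau)$, Invent. Math. 164 (2006), 317--359.

[Li] T. Li, Small 3-manifolds with large Heegaard distance, arXiv:1211.3064.

[Mar] G. Margulis, Discrete Subgroups of Semisimple Lie Groups, Springer, 1991.

[Mat] S. Matveev, Algorithmic Topology and Classification of 3-Manifolds, 2nd ed., Springer, 2007.

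[PR] B. Petri and J. Raimbault, A model for random three-manifolds, Comment. Math. Helv. 97 (2022), 729--768.

[QW] R. Qiu and S. Wang, Handle additions producing essential surfaces, arXiv:math/0601597.

[ST] M. Scharlemann and A. Thompson, Thin position for 3-manifolds, Contemp. Math. 164 (1994), 231--238.

[Th] W. Thurston, The Geometry and Topology of Three-Manifolds, Princeton lecture notes, 1978--80.

[W] W. Worden, Small knots of large Heegaard genus, arXiv:1907.06820.

\end{document}
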